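\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\usepackage[letterpaper,total={5.9in,8.4in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem A}
\newcommand{\an}[1]{\langle #1\rangle}
\title{An exact criterion for nonnegative linearization\\ of convex Leonard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Terwilliger asked which real Leonard systems have only nonnegative intersection numbers. Equivalently, which finite families of the Askey scheme have nonnegative linearization (property (P))? We answer this for the systems with base $q>0$ that satisfy a convexity condition on either of their two spectra, outside an explicit interval of one parameter. Property (P) then holds if and only if the diagonal recurrence coefficients and the coefficients of the single square $R_N^2$ are nonnegative. These are $2N$ explicit inequalities. We determine the exact range of (P) for the Hahn polynomials, for the dual Hahn polynomials, and for all arrays with classical parameters and $q\geq1$. Without convexity the criterion fails for every $N\geq3$.
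\end{abstract}

\section{Introduction}

A finite orthogonal system $R_0,\ldots,R_N$ has property (P) if, on the support of its measure, every product $R_mR_n$ is a combination of the $R_k$ with nonnegative coefficients. For the Jacobi polynomials, the exact parameter range of the corresponding property was found by Gasper~\cite{gasper} in 1970. For finite systems, Szwarc~\cite[\S5, Problem~2]{szwarc} asked for criteria, and Polzer~\cite{polzer} recently gave a sufficient one that contains the Krawtchouk and dual $q$-Krawtchouk systems.

The finite counterpart of Gasper's problem is Terwilliger's Problem~36.4 in~\cite{tsurvey}, which~\cite{polzer} records as open. It asks which real Leonard systems have only nonnegative intersection numbers. Leonard systems correspond to the $q$-Racah polynomials and their finite limits. Each has two spectra: the support $\theta_0,\ldots,\theta_N$, and the eigenvalues $\lambda_0,\ldots,\lambda_N$ of the difference equation. Both satisfy a linear recurrence, which extends them to all integer indices.

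Write the recurrence of the polynomials as $xR_i=a_iR_{i+1}+b_iR_i+c_iR_{i-1}$, with $R_1=x$ and $R_i(1)=1$, and put
\begin{equation}\label{eq:U}
U_k=\sum_{i=0}^k\ \prod_{h=0}^{i-1}
\frac{(\lambda_k-\lambda_h)(\lambda_{N-i}-\lambda_{N-h})\,c_{N-h}}
{(\lambda_i-\lambda_h)(\lambda_N-\lambda_{N-1-h})\,a_h}.
\end{equation}
Up to a positive factor, $U_k$ is the coefficient of $R_k$ in $R_N^2$ (Lemma~\ref{lem:edge}).

\begin{mainthm}[Theorem~\ref{thm:main}]
Consider a Leonard array with $N\geq2$ and base $q>0$ such that $\lambda_{-1}\leq\lambda_1$ and $\lambda_0<\lambda_{3N-1}$. Suppose that $(\theta_j)_{j=0}^N$ is convex or that $(\lambda_i)_{i=0}^N$ is concave. Then (P) holds if and only if $b_k\geq0$ and $U_k\geq0$ for $1\leq k\leq N$.
\end{mainthm}

Thus $2N$ of the roughly $N^3$ linearization coefficients decide the signs of all the others. In the usual parametrization, $q>1$ and $\lambda_i$ is an affine function of $q^{-i}+s^*q^{i+1}$. After a choice of sign for $\lambda$, the two inequalities on $\lambda$ exclude only the interval $q^{-3N}\leq s^*<q^{-1}$.

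The theorem and its proof give the following exact ranges, for $N\geq2$ and normalization at the point $j=0$.
\begin{itemize}
\item The Hahn polynomials $Q_n(j;\alpha,\beta,N)$ with $\alpha,\beta>-1$ have (P) if and only if $N+\beta$ is at most the smallest zero of $Q_N(\,\cdot\,;\alpha,\beta,2N+\alpha+\beta)$. For $\alpha,\beta<-N$ they have (P) if and only if either $\alpha=\beta$, or $\alpha<\beta$ and $\alpha+\beta\leq-2N-2$ (Theorem~\ref{thm:hahn}).
\item The dual Hahn polynomials with $\gamma,\delta>-1$ have (P) if and only if $\gamma-\delta\geq2N-2$. For $\gamma,\delta<-N$ they have (P) if and only if $\delta-\gamma\in\{0,1,\ldots,N-2\}\cup[N-1,\infty)$ (Corollary~\ref{cor:dual}).
\item For all real classical parameters $(N,q,\alpha,\beta)$ with $q\geq1$, in the sense of distance-regular graphs, (P) is equivalent to $N+1$ explicit inequalities (Theorem~\ref{thm:classical}).
\end{itemize}
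The Krawtchouk and dual $q$-Krawtchouk arrays of~\cite{polzer} are the case $\alpha=0$ of the last item. Table~\ref{tab:compare} places Theorem~A among earlier results.

\begin{table}[t]
\centering
\caption{Results on property (P) for Leonard systems.}\label{tab:compare}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.28\linewidth}>{\raggedright\arraybackslash}p{0.42\linewidth}>{\raggedright\arraybackslash}p{0.23\linewidth}@{}}
Source & Scope & Condition\\\hline
Theorem~A & $q$-Racah systems and their limits, under the stated hypotheses & necessary and sufficient\\
Polzer~\cite{polzer} & constant ratio $b_i/c_i$; also applies to nonclassical arrays & sufficient\\
Delsarte~\cite{delsarte}; see~\cite{bcn} & parameters realized by association schemes & sufficient\\
Rahman~\cite{rahman}, Gasper--Rahman~\cite{gr} & explicit kernels in Hahn and $q$-Racah product formulas & sufficient\\
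Caughman--Terada~\cite{ct} & one Racah system for each $N$ & (P) holds
\end{tabular}
\end{table}

\emph{Related work.} Gasper's proof rests on a recurrence of Hylleraas~\cite{hylleraas} in one index of the linearization coefficient. Belmehdi, Lewanowicz and Ronveaux~\cite{blr} found one-index recurrences for the discrete classical families. We also prove positivity by recurrences, as did Askey~\cite{askey}. Ours move all three indices, and their coefficients factor. One of them runs from the terminal index, which is why $R_N^2$ enters the criterion. Their derivation uses a structure relation of a standard type; compare~\cite{koornwinder}. Property (P) for the dual Hahn polynomials is the positivity of the kernel in the Hahn product formula. Rahman~\cite{rahman} computed that kernel and gave sufficient conditions, and we claim no priority for the sufficiency part of Corollary~\ref{cor:dual}. To our knowledge, Theorem~A and the exact ranges for the Hahn polynomials and for classical parameters are new.

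We do not settle Terwilliger's problem for every Leonard system. Section~\ref{sec:limits} shows that the criterion is false without convexity, and Section~\ref{sec:open} lists the cases that remain.

\section{Setting}\label{sec:setting}

Let $N\geq2$. As in~\cite{polzer}, an \emph{array} consists of real numbers $a_i,b_i,c_i$, $0\leq i\leq N$, with
\[
a_i+b_i+c_i=1,\qquad b_0=c_0=a_N=0,\qquad a_{i-1},c_i>0\quad(1\leq i\leq N).
\]
It defines polynomials by $R_0=1$ and $xR_i=a_iR_{i+1}+b_iR_i+c_iR_{i-1}$ for $i<N$. Let $J$ be the tridiagonal matrix with rows $(c_i,b_i,a_i)$. It is diagonally similar to a symmetric matrix, and $R_0,\ldots,R_N$ are orthogonal for a probability measure $\mu$ on its $N+1$ eigenvalues.

The monic polynomials $p_n=a_0\cdots a_{n-1}R_n$ satisfy
\[
xp_n=p_{n+1}+b_np_n+\gamma_np_{n-1},\qquad \gamma_n=a_{n-1}c_n>0 .
\]
The case $n=N$ defines a polynomial $p_{N+1}$ that vanishes on the support. Put
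\[
T(l,m,n)=\int p_lp_mp_n\,d\mu,\qquad\text{so that } T(l,m,N+1)=0.
\]
The function $T$ is symmetric, and (P) means that $T\geq0$.

Let $l\leq m\leq n\leq N$. Then $T(l,m,n)$ is zero if $l+m<n$ and positive if $l+m=n$, and $T(1,n,n)=b_n\int p_n^2\,d\mu$. We call the remaining triples, those with $2\leq l\leq m\leq n\leq N$ and $n<l+m$, \emph{inner}. So (P) holds if and only if all $b_k\geq0$ and $T\geq0$ on the inner triples.

\paragraph{Leonard arrays.}
We call an array a \emph{Leonard array} if the eigenvalues of $J$ can be ordered as $1=\theta_0,\theta_1,\ldots,\theta_N$ so that some real matrix $\operatorname{diag}(\lambda_0,\ldots,\lambda_N)$ is irreducible tridiagonal in the corresponding eigenbasis. The two matrices then form a Leonard system. The $\lambda_i$ may be replaced by any nonconstant affine function of themselves.

These arrays are the setting of Terwilliger's problem. After an affine change of variable, every real Leonard system gives numbers $a_i,b_i,c_i$ as above, except that $a_{i-1},c_i$ are only known to be nonzero. If $R_iR_j=\sum_hg(i,j;h)R_h$ on the support, its intersection numbers are $p^h_{ij}=k_ik_jg(i,j;h)/k_h$, where $k_i=p^0_{ii}\neq0$. Since $g(1,i;i+1)=a_i$ and $g(1,i;i-1)=c_i$, they are all nonnegative exactly when we have a Leonard array with property (P).

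We use the following parts of Terwilliger's classification \cite[Theorems~1.9 and~1.11]{t2001}, \cite{tarray}.
\begin{itemize}
\item[(L1)] The $\lambda_i$ are distinct. There is a \emph{base} $q$ such that $\theta_{i+1}-(q+q^{-1})\theta_i+\theta_{i-1}$ and $\lambda_{i+1}-(q+q^{-1})\lambda_i+\lambda_{i-1}$ are both independent of $i$. For $N=2$ any $q\neq0$ is a base.
\item[(L2)] There are nonzero numbers $\varphi_1,\ldots,\varphi_N$ such that
\[
R_k(x)=\sum_{i=0}^k\prod_{h=0}^{i-1}\frac{(\lambda_k-\lambda_h)(x-\theta_h)}{\varphi_{h+1}}.
\]
Reversing the index $i\mapsto N-i$ in both matrices gives another Leonard system with the same sequence $\theta_j$.
\item[(L3)] The numbers $\theta_i,\lambda_i,b_i,\gamma_i$ of a Leonard system are fixed rational functions of the eight parameters $q,\theta_0,\theta_1,\theta_2,\lambda_0,\lambda_1,\lambda_2,\varphi_1$, and these functions are regular at every Leonard system. Generic complex values of the eight parameters give the $q$-Racah polynomials, up to affine changes of $x$ and $\lambda$.
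\end{itemize}

\begin{lemma}[The terminal square]\label{lem:edge}
For a Leonard array, $U_k=\int R_kR_N^2\,d\mu\big/\int R_N^2\,d\mu$. In particular, $U_k$ has the sign of $T(k,N,N)$, and $U_1=b_N$.
\end{lemma}
\begin{proof}
Put $\tau_i(x)=\prod_{h<i}(x-\theta_h)$. Comparing leading coefficients in (L2) gives $\varphi_1\cdots\varphi_i=\prod_{h<i}a_h(\lambda_i-\lambda_h)$. Integrating (L2) gives the Newton interpolation formula for the function $\lambda_k\mapsto\delta_{k0}$. Hence
\[
\int\tau_i\,d\mu=\prod_{h<i}\frac{a_h(\lambda_i-\lambda_h)}{\lambda_0-\lambda_{h+1}}.
\]
This argument does not use $b_0=0$, so it applies to the reversed system. There $a_h$ and $\lambda_h$ become $c_{N-h}$ and $\lambda_{N-h}$. The measure becomes the spectral measure at the index $N$, which is $R_N^2\,d\mu/\int R_N^2\,d\mu$. Integrating (L2) against it gives \eqref{eq:U}.
\end{proof}

\paragraph{Brackets.}
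From now on $q>0$. Put
\[
\kappa=q^{1/2}-q^{-1/2},\qquad [t]=\frac{q^{t/2}-q^{-t/2}}{\kappa},\qquad \{t\}=q^{t/2}+q^{-t/2},
\]
with $[t]=t$ if $q=1$. Extend $\lambda_i$ to all integers by (L1). There is a unique function of the form $\an k=vq^{k/2}+wq^{-k/2}$, or $\an k=vk+w$ if $q=1$, with $\lambda_{i+1}-\lambda_i=\an{2i+1}$. Summation gives
\begin{equation}\label{eq:lambda}
\lambda_j-\lambda_i=[j-i]\an{i+j}.
\end{equation}
Define
\[
\Omega(k)=\an k\an1-\an{k-1}\an0,\qquad \Delta=\an1^2-\an0\an2 .
\]
Finally, by (L1) there is an affine function $\chi$ of slope $\kappa^2$ with $\chi(\theta_j)=\theta_{j+1}-2\theta_j+\theta_{j-1}$ for $0<j<N$.

\begin{lemma}\label{lem:brackets}
\begin{enumerate}
\item[(i)] The function $\Omega$ is nondecreasing, and $\Omega(2k)=\an k(\an{k+1}-\an{k-1})$.
\item[(ii)] If $\lambda_{-1}\leq\lambda_1$ and $\lambda_0<\lambda_{3N-1}$, then $\an0\geq0$ and $\an k>0$ for $1\leq k\leq3N-1$.
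\item[(iii)] If $(\lambda_i)_{i=0}^N$ is increasing and concave, then $\an k>0$ for $1\leq k\leq2N-1$, and $\Omega(k)\leq0$ for $k\leq3N-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Omega(k)=\kappa(v^2q^{k/2}-w^2q^{-k/2})$ if $q\neq1$, and $\Omega(k)=v^2k+2vw$ if $q=1$. This gives (i). The signs of $\an k$ in (ii) and (iii) follow from \eqref{eq:lambda} and the identity $[j-i]\an k=[j-k]\an i+[k-i]\an j$. Concavity gives $\an{2N-1}\leq\an{2N-3}$, so $\Omega(4N-4)\leq0$ by (i). It remains to note that $3N-2\leq4N-4$.
\end{proof}

\section{Convex Leonard arrays}\label{sec:main}

\begin{theorem}[Terminal-square criterion]\label{thm:main}
Consider a Leonard array with base $q>0$ and
\begin{equation}\label{eq:R}
\lambda_{-1}\leq\lambda_1,\qquad\lambda_0<\lambda_{3N-1}.
\end{equation}
Suppose that $(\theta_j)_{j=0}^N$ is convex or that $(\lambda_i)_{i=0}^N$ is concave. Then the array has property (P) if and only if $b_k\geq0$ and $U_k\geq0$ for $1\leq k\leq N$.
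\end{theorem}

Linear sequences count as both convex and concave.

\medskip
\noindent\fbox{\begin{minipage}{0.965\linewidth}
\textbf{An example.} Take the classical parameters $(N,q,\alpha,\beta)=(3,2,1,\beta)$ of Section~\ref{sec:families}, with $\beta>3$. All $b_k$ are nonnegative exactly when $\beta\geq4$, and
\[
U_1=\frac{\beta-4}\beta,\qquad U_2=\frac{\beta^2-7\beta+14}{\beta(\beta-1)},\qquad U_3=\frac{\beta^3-11\beta^2+45\beta-71}{\beta(\beta-1)(\beta-3)}.
\]
So (P) holds exactly when $\beta$ is at least the real root $4.518\ldots$ of the cubic.
\end{minipage}}

\paragraph{Outline of the proof.}
The triple products satisfy two four-term recurrences (Proposition~\ref{prop:rec}). The \emph{descent} expresses $T(l,m,n)$ through triples with a lower smallest index. The \emph{ascent} expresses it through such a triple and two triples closer to $(l,N,N)$. The signs that can go wrong are those of $F$ and $\Omega$ in the descent and that of $H$ in the ascent. Lemma~\ref{lem:alt} shows that whenever $H$ has the wrong sign, both $F$ and $\Omega$ have the right one. A single induction can use either recurrence at each step, and it ends at the numbers $b_k$ and $U_k$.

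\paragraph{Two recurrences.}
The following identities are proved in Appendix~\ref{app:rec}.

\begin{proposition}\label{prop:rec}
Consider a Leonard array with $q>0$ and $\an k\neq0$ for $1\leq k\leq2N+1$. There is a unique pair of symmetric functions $F,H$ on $\{1,\ldots,N+1\}^3$ such that
\begin{align}
\an{2i-1}F(i,m,n)&=\an{i+l-1}F(l,m,n)+[l-i]H(l,m,n),\label{eq:S1}\\
\an{2i-1}H(i,m,n)&=\an{i+l-1}H(l,m,n)+\Delta[l-i]F(l,m,n),\label{eq:S2}\\
[n-m]F(1,m,n)&=\sum_{k=m}^{n-1}\frac{b_k-b_0}{\lambda_k-\lambda_0}\qquad(m<n).\label{eq:E}
\end{align}
These functions satisfy
\begin{equation}\label{eq:C}
\{l-m\}H(l,m,n)-\bigl(\an{l+m}-\an{l+m-2}\bigr)F(l,m,n)=\frac1{[n]}\sum_{k=0}^{n-1}\chi(b_k).
\end{equation}
For $2\leq l\leq m\leq n\leq N$ we have the descent
\begin{equation}\label{eq:down}
\begin{aligned}
&\frac{\an{2l-2}[l+m-n]}{[l]}\,T(l,m,n)\\
&\qquad=\frac{\an{2n}[m+n-l+2]\an{l+m-1}}{[n+1]\an{m+n}}\,T(l-1,m,n+1)\\
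&\qquad\quad-\frac{\an{2m}[n-l+1]\,\Omega(l+m+n-2)}{\an{m-1}\an{m+n}}\,\gamma_m\,T(l-1,m-1,n)\\
&\qquad\quad+[n-l+1]\an{l+m-1}\an{l+n-m-1}\,F(l,m,n+1)\,T(l-1,m,n).
\end{aligned}
\end{equation}
If moreover $m<N$, we have the ascent
\begin{equation}\label{eq:up}
\begin{aligned}
&\frac{\an{2m+2}\an{m+n-l}\an{l+n}}{\an m\an{m+n+1}}\,\gamma_{m+1}\,T(l,m,n)\\
&\qquad=\frac{\an{2l}\an{l+n-m-2}}{\an{l-1}}\,\gamma_l\,T(l-1,m+1,n)\\
&\qquad\quad+\frac{\an{2n}[m-l+1]\an{l+m+n+2}}{[n+1]\an{m+n+1}}\,T(l,m+1,n+1)\\
&\qquad\quad+[m-l+1][l+m-n+1]\an{l+n}\,H(l,m+1,n+1)\,T(l,m+1,n).
\end{aligned}
\end{equation}
\end{proposition}

\paragraph{The sign alternative.}

\begin{lemma}\label{lem:trace}
If $(\theta_j)_{j=0}^N$ is convex, then $\sum_{k<n}\chi(b_k)\geq0$ for $3\leq n\leq N+1$.
\end{lemma}
\begin{proof}
The matrix $\chi(J)$ is diagonally similar to a symmetric matrix with diagonal entries $\chi(b_k)$ and eigenvalues $\chi_j=\chi(\theta_j)$. So the sum is at least the sum of the $n$ smallest $\chi_j$. For $0<j<N$ we have $\chi_j\geq0$ by convexity, and $\chi_{j+1}-2\chi_j+\chi_{j-1}=\kappa^2\chi_j\geq0$.

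If $\chi_0,\chi_N\geq0$, we are done. If $\chi_0<0$, the convex sequence $\chi_j$ is increasing. Its three smallest terms have sum $(3+\kappa^2)\chi_1\geq0$, and the others are positive. The case $\chi_N<0$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:alt}
Assume the hypotheses of Theorem~\ref{thm:main} and that all $b_k\geq0$. Let $2\leq l\leq m\leq n\leq N$ and $m<N$. If $H(l,m+1,n+1)<0$, then
\[
F(l,m,n+1)>0\qquad\text{and}\qquad\Omega(l+m+n-2)\leq0 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:brackets}(ii), $\an k>0$ for $1\leq k\leq2N+1$. So Proposition~\ref{prop:rec} applies, and $\lambda_0<\cdots<\lambda_N$. By \eqref{eq:E}, $F(1,i,j)\geq0$ for $i\neq j$. This also holds for $2\leq i=j\leq N$, because \eqref{eq:S1} in the second argument gives
\[
\bigl(\an{2j}+\an{2j-2}\bigr)F(1,j,j)=\an{2j+1}F(1,j+1,j)+\an{2j-3}F(1,j-1,j).
\]
Write $F_0,H_0$ for the values at $(l,m,n+1)$, and $F_1,H_1$ for those at $(l,m+1,n+1)$. Using \eqref{eq:S1} with $i=1$ at both points, and then in the second argument, we get
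\[
\an lF_0+[l-1]H_0\geq0,\qquad \an lF_1+[l-1]H_1\geq0,\qquad \an{2m+1}F_1=\an{2m}F_0-H_0 .
\]
Since $H_1<0$, the second relation gives $F_1>0$. If $F_0\leq0$, the first would give $H_0\geq0$ and the third $F_1\leq0$. Hence $F_0>0$.

If $\lambda$ is concave, the claim on $\Omega$ is Lemma~\ref{lem:brackets}(iii). If $\theta$ is convex, apply \eqref{eq:C} at $(l,n+1,m+1)$. Since $m+1\geq3$, Lemma~\ref{lem:trace} gives
\[
\bigl(\an{l+n+1}-\an{l+n-1}\bigr)F_1\leq\{n+1-l\}H_1<0 .
\]
So $\an{l+n+1}<\an{l+n-1}$. By Lemma~\ref{lem:brackets}(i), $\Omega(l+m+n-2)\leq\Omega(2l+2n)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary, since $b_k$ and $U_k$ have the signs of $T(1,k,k)$ and $T(k,N,N)$. Assume that they hold. We prove $T(l,m,n)\geq0$ for $l\leq m\leq n\leq N$ by induction on $l$ and, for fixed $l$, by downward induction on $m+n$. We may assume that the triple is inner. If $m=N$, the claim is $U_l\geq0$. So let $m<N$.

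Suppose that $H(l,m+1,n+1)\geq0$. By Lemma~\ref{lem:brackets}(ii), the coefficient on the left of \eqref{eq:up} is positive, and the first and third coefficients on the right are nonnegative. The second term vanishes if $n=N$. If $n<N$, then $l+m+n+2\leq3N-1$, so its coefficient is positive. The first triple on the right has smallest index $l-1$. The other two have smallest index $l$ and a larger sum. Hence $T(l,m,n)\geq0$.

Suppose that $H(l,m+1,n+1)<0$. The coefficient on the left of \eqref{eq:down} is positive, and by Lemma~\ref{lem:alt} all three on the right are nonnegative. All triples on the right have smallest index $l-1$. Again $T(l,m,n)\geq0$.
\end{proof}

The descent alone gives a sufficient condition that does not need \eqref{eq:R}.

\begin{proposition}\label{prop:descent}
Consider a Leonard array with $q>0$, with $(\lambda_i)_{i=0}^N$ increasing and concave, and with $\an{2N}\an{2N+1}\neq0$. If all $b_k\geq0$, and $F(l,m,n+1)\geq0$ for all inner triples, then (P) holds.
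\end{proposition}
\begin{proof}
Use \eqref{eq:down} and induction on $l$. Lemma~\ref{lem:brackets}(iii) controls $\Omega$ and every bracket that occurs, except $\an{2N}$. That bracket occurs only in a term that contains $T(l-1,m,N+1)=0$, and in the quotient $\an{2m}/\an{m+n}=1$ for $m=n=N$.
\end{proof}

\section{Classical parameters and Hahn polynomials}\label{sec:families}

\paragraph{Classical parameters.}
Let $q\geq1$ and $[j]_q=1+q+\cdots+q^{j-1}$. Let $\alpha,\beta$ be real, with $1+\alpha[i]_q>0$ and $\beta-\alpha[i]_q>0$ for $0\leq i<N$. The array with \emph{classical parameters} $(N,q,\alpha,\beta)$ is
\[
a_i=\frac{([N]_q-[i]_q)(\beta-\alpha[i]_q)}{\beta[N]_q},\qquad c_i=\frac{[i]_q(1+\alpha[i-1]_q)}{\beta[N]_q},\qquad b_i=1-a_i-c_i .
\]
These are the recurrences of the dual $q$-Hahn polynomials and their limits. They are Leonard arrays with $\an k=q^{-k/2}$; see \cite[\S8.4]{bcn} and~\cite{tarray}. They include the normalized intersection arrays of the Hamming, Johnson, Grassmann, dual polar and bilinear forms graphs.

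\begin{theorem}\label{thm:classical}
This array has property (P) if and only if $\beta-1+\alpha([N]_q-1)\geq0$ and
\begin{equation}\label{eq:Ucl}
\sum_{i=0}^k(-1)^i\genfrac[]{0pt}{}ki_{1/q}\ \prod_{h=0}^{i-1}\frac{1+\alpha[N-1-h]_q}{\beta-\alpha[h]_q}\geq0\qquad(1\leq k\leq N).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] if $\alpha\leq0$, the first inequality alone is equivalent to (P);
\item[(ii)] if $\alpha>0$, then $\beta\geq1+\alpha[N-1]_q$ is necessary and $\beta\geq1+2\alpha[N-1]_q$ is sufficient;
\item[(iii)] if $\alpha>0$ and $q=1$, then (P) holds if and only if $d=(\beta-1)/\alpha-N+1$ lies in $\{0,1,\ldots,N-2\}\cup[N-1,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sequence $\lambda_i$ is increasing and concave on all of $\mathbb Z$, so Theorem~\ref{thm:main} applies. Put
\[
f(l,m,n)=\beta-1+\alpha\bigl([N]_q-[l-1]_q-[m-1]_q-[n-1]_q\bigr).
\]
Then $b_k=[k]_qf(1,k,k+1)/(\beta[N]_q)$, and $f(1,k,k+1)$ is monotone in $k$. So all $b_k$ are nonnegative as soon as $b_1$ and $b_N=U_1$ are. The first inequality of the theorem says that $b_1\geq0$.

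In \eqref{eq:U}, the factors $(\lambda_k-\lambda_h)/(\lambda_i-\lambda_h)$ multiply to the Gaussian binomial coefficient in base $1/q$. The other differences contribute $(-1)^iq^{i(i-1)/2}$. Also $c_{N-h}/a_h$ is $q^{-h}$ times the quotient in \eqref{eq:Ucl}. Thus the sum in \eqref{eq:Ucl} is $U_k$, and the first assertion follows.

Here $\Delta=0$. With $C=q^{-3/2}/(\beta[N]_q)>0$, the functions
\[
F=Cq^{(l+m+n)/2}f(l,m,n),\qquad H=Cq^{(l+m+n)/2}\,\alpha/q
\]
satisfy \eqref{eq:S1}--\eqref{eq:E}, so they are those of Proposition~\ref{prop:rec}. On inner triples, $f(l,m,n+1)\geq f(1,1,2)$ if $\alpha\leq0$, and $f(l,m,n+1)\geq\beta-1-2\alpha[N-1]_q$ if $\alpha>0$. The same bounds hold for $f(1,k,k+1)$. Proposition~\ref{prop:descent} now gives (i) and the sufficiency in (ii). The necessary condition in (ii) is $b_N\geq0$.

For (iii), the Chu--Vandermonde sum gives $U_k=\binom dk/\binom{\beta/\alpha}k$. The denominator is positive because $\beta/\alpha>N-1$. So the stated condition on $d$ is necessary, and $d\geq N-1$ is sufficient by (ii).

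Let $d$ be a nonnegative integer, and write $\sigma=l+m+n$. We claim that $T(l,m,n)\geq0$, with equality if $\sigma>2N+d$. Since $b_n$ is a positive multiple of $2N+d-2n$ for $n\geq1$, this holds for the triples that are not inner. On inner triples we have $\Omega=0$, and \eqref{eq:down} becomes
\[
T(l,m,n)=C_1\,T(l-1,m,n+1)+C_2\,(2N+d+1-\sigma)\,T(l-1,m,n),\qquad C_1,C_2>0 .
\]
By induction on $l$, both terms are nonnegative if $\sigma\leq2N+d$, and both vanish otherwise.
\end{proof}

For the Hahn and dual Hahn polynomials we follow \cite[\S\S9.5--9.6]{kls}. Each family has a positive measure in two ranges: both parameters greater than $-1$, or both less than $-N$.

\begin{corollary}[Dual Hahn polynomials]\label{cor:dual}
The system ${}_3F_2(-n,-j,j+\gamma+\delta+1;\gamma+1,-N;1)$, $0\leq n\leq N$, has property (P) if and only if
\begin{enumerate}
\item[(i)] $\gamma-\delta\geq2N-2$, in the range $\gamma,\delta>-1$;
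\item[(ii)] $\delta-\gamma\in\{0,1,\ldots,N-2\}\cup[N-1,\infty)$, in the range $\gamma,\delta<-N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Up to a common factor, $a_i=(N-i)(i+\gamma+1)$ and $c_i=i(\delta+N+1-i)$. These are the classical parameters $q=1$, $\alpha=-1/(\delta+N)$, $\beta=(\gamma+1)/(\delta+N)$. Apply Theorem~\ref{thm:classical}(i) in the first range, and (iii) with $d=\delta-\gamma$ in the second.
\end{proof}

\paragraph{Hahn polynomials.}
Now let $\alpha,\beta$ denote the Hahn parameters. For real $M$ put
\[
Q_n(j;\alpha,\beta,M)={}_3F_2(-n,n+\alpha+\beta+1,-j;\alpha+1,-M;1).
\]
These polynomials satisfy $-jQ_n=A_nQ_{n+1}-(A_n+C_n)Q_n+C_nQ_{n-1}$, where
\[
A_n=\frac{(n+\alpha+\beta+1)(n+\alpha+1)(M-n)}{(2n+\alpha+\beta+1)(2n+\alpha+\beta+2)},\qquad
C_n=\frac{n(n+\alpha+\beta+M+1)(n+\beta)}{(2n+\alpha+\beta)(2n+\alpha+\beta+1)} .
\]
At $n=0$ this means $A_0=M(\alpha+1)/(\alpha+\beta+2)$ and $C_0=0$. For $M=N$, after cancelling common factors, we get a Leonard array with $a_n=A_n/A_0$, $c_n=C_n/A_0$, $\theta_j=1-j/A_0$ and $\an k=\pm(k+\alpha+\beta+1)$. Substitution gives
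\begin{equation}\label{eq:bhahn}
b_k=\frac{(\alpha-\beta)\,k(k+\alpha+\beta+1)(2N+\alpha+\beta+2)}{N(\alpha+1)(2k+\alpha+\beta)(2k+\alpha+\beta+2)}\qquad(1\leq k\leq N),
\end{equation}
and \eqref{eq:U} simplifies to
\begin{equation}\label{eq:Uhahn}
U_k=Q_k(N+\beta;\alpha,\beta,2N+\alpha+\beta).
\end{equation}
One can also read \eqref{eq:Uhahn} from Lemma~\ref{lem:edge}, since the masses of $R_N^2\,d\mu$ are proportional to $\binom{N+\beta}j\binom{N+\alpha}{N-j}$.

\begin{theorem}[Hahn polynomials]\label{thm:hahn}
The system $Q_n(j;\alpha,\beta,N)$, $0\leq n\leq N$, has property (P) if and only if
\begin{enumerate}
\item[(i)] $N+\beta$ is at most the smallest zero of $Q_N(\,\cdot\,;\alpha,\beta,2N+\alpha+\beta)$, in the range $\alpha,\beta>-1$;
\item[(ii)] either $\alpha=\beta$, or $\alpha<\beta$ and $\alpha+\beta\leq-2N-2$, in the range $\alpha,\beta<-N$.
\end{enumerate}
\end{theorem}
\begin{proof}
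(i) Take $M=2N+\alpha+\beta>N$. Then $A_0,\ldots,A_{N-1}$ and $C_1,\ldots,C_{N-1}$ are positive. Let $\mathcal J$ be the symmetric tridiagonal matrix of size $N$ with diagonal entries $A_n+C_n$ and off-diagonal entries $\sqrt{A_{n-1}C_n}$. Its eigenvalues are the zeros of $Q_N(\,\cdot\,;\alpha,\beta,M)$. By \eqref{eq:Uhahn}, $U_k$ is a positive multiple of the $k$th leading principal minor of $\mathcal J-(N+\beta)I$.

If $U_k=0$ with $0<k<N$, the recurrence gives $U_{k-1}U_{k+1}<0$. So all $U_k\geq0$ if and only if $U_1,\ldots,U_{N-1}>0$ and $U_N\geq0$. This holds if and only if $\mathcal J-(N+\beta)I$ is positive semidefinite, which is the condition in (i). By \eqref{eq:bhahn}, all $b_k$ have the sign of $b_N=U_1$.

If $\alpha+\beta\geq-1$, then $\an k=k+\alpha+\beta+1$ satisfies \eqref{eq:R}. As $\theta_j$ is linear, Theorem~\ref{thm:main} proves (i). Suppose that $\alpha+\beta<-1$, so that $|\alpha-\beta|<1$. The function $\psi(t)=(t+2)(t+N)$ is positive and increasing for $t>-2$, and expanding \eqref{eq:Uhahn} gives
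\[
(\alpha+1)(\alpha+2)M(M-1)\,U_2=\psi(\alpha)\bigl(\psi(\alpha-1)-\psi(\beta)\bigr)+\psi(\beta)\bigl(\psi(\beta-1)-\psi(\alpha)\bigr)<0 .
\]
So both (P) and the condition in (i) fail.

(ii) Take $\an k=-(k+\alpha+\beta+1)$. Then $(\lambda_i)_{i=0}^N$ is increasing and concave, and $\Delta=1$. By \eqref{eq:bhahn}, $b_N$ has the sign of $\beta-\alpha$, while $b_1,\ldots,b_{N-1}$ have the sign of $(\beta-\alpha)\an{2N+1}$. So the condition in (ii) says exactly that all $b_k\geq0$, and it is necessary.

Assume that it holds, and first that $\an{2N}\an{2N+1}\neq0$. The functions
\[
F(l,m,n)=\frac{\alpha-\beta}{N(\alpha+1)}\cdot\frac{\an1\an{2N+1}}{\an{2l-1}\an{2m-1}\an{2n-1}},\qquad H=-F
\]
satisfy \eqref{eq:S1}--\eqref{eq:E}. Either $\alpha=\beta$ and $F=0$, or $\alpha<\beta$, $\an{2N+1}>0$ and $F>0$. Proposition~\ref{prop:descent} gives (P). The remaining parameters are limits of these, and $T$ depends continuously on $\alpha,\beta<-N$.
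\end{proof}

\section{Limits of the criterion}\label{sec:limits}

\begin{proposition}[Convexity cannot be omitted]\label{prop:counter}
For every $N\geq3$ there is a Leonard array with $q=1$ that satisfies \eqref{eq:R} and has $b_k>0$ and $U_k>0$ for $1\leq k\leq N$, but does not have property (P).
\end{proposition}
\begin{proof}
Take the Racah polynomials ${}_4F_3(-n,n,-j,j;\frac12,N+\frac12,-N;1)$, and put $K=N(N+\frac12)$. Then $\lambda_i=i^2$, $\theta_j=1-2j^2/K$ and, for $n\geq1$,
\[
a_n=\frac{(N-n)(N+n+\frac12)}{2K},\qquad b_n=\frac{n^2}K,\qquad c_n=\frac{(N+n)(N-n+\frac12)}{2K}.
\]
So \eqref{eq:R} holds. Formula \eqref{eq:U} and the Pfaff--Saalsch\"utz sum give
\[
U_k={}_3F_2\bigl(-k,k,\tfrac12-N;N+\tfrac12,1-2N;1\bigr)=\frac{(N+\frac12-k)_k\,(2N)_k}{(N+\frac12)_k\,(2N-k)_k}>0 .
\]
On the other hand, $p_2=x(x-b_1)-\gamma_1$, and therefore
\[
\frac{T(2,2,2)}{\gamma_1\gamma_2}=b_2(b_2-b_1)+\gamma_2+\gamma_3-\gamma_1=\frac{45-4N-8N^2}{2K^2}<0 .\qedhere
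\]
\end{proof}

In this example $H=-1/K<0$ and $\Omega(k)=k$. So each of the two recurrences has a negative coefficient at every inner triple where it applies.

\section{Open problems}\label{sec:open}

\paragraph{Systems without convexity.} Determine the range of (P) when $\theta$ is not convex and $\lambda$ is not concave. This range is not empty. The system of Caughman and Terada~\cite{ct} belongs to it, and its linearization coefficients are positive multiples of squares of Racah coefficients. By Proposition~\ref{prop:counter}, an answer must involve more than $b_k$ and $U_k$.

\paragraph{The excluded interval.} Can $\lambda_0<\lambda_{3N-1}$ be weakened to $\lambda_0<\cdots<\lambda_N$ in Theorem~\ref{thm:main}? Theorem~\ref{thm:hahn}(ii) shows that it can for the Hahn polynomials.

\paragraph{Other bases.} The identities of Proposition~\ref{prop:rec} are algebraic, but our sign analysis needs $q>0$. Negative $q$, which occurs for the Hermitian forms graphs, and nonreal $q$ are not treated here.

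\appendix
\section{Proof of the recurrences}\label{app:rec}

We prove Proposition~\ref{prop:rec}. All manipulations of brackets below follow from
\[
[x]\{y\}=[x+y]+[x-y],\quad \{x\}\{y\}=\{x+y\}+\{x-y\},\quad \kappa^2[x][y]=\{x+y\}-\{x-y\}.
\]

\paragraph{Reduction to Askey--Wilson polynomials.}
Equation \eqref{eq:E} determines $F(1,1,2)$ and $F(1,2,3)$, and then \eqref{eq:S1} determines $H(1,2,3)$. Equations \eqref{eq:S1} and \eqref{eq:S2} give all other values, by changing one argument at a time. This proves uniqueness.

Fix one such sequence of steps for each value, and take it as the definition of $F$ and $H$. Every assertion of the proposition, including symmetry, then becomes a rational identity in $q^{1/2}$ and the data $\theta_i,\lambda_i,b_i,\gamma_i$. Its denominators do not vanish under our hypotheses. These identities are invariant under affine changes of $x$ and of $\lambda$. Indeed, $F$, $H$ and $\chi$ have degree $1$ in the scale of $x$, and $F$ and $H$ have degrees $-1$ and $0$ in the scale of $\lambda$. By (L3), it suffices to prove them for generic $q$-Racah polynomials.

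The $q$-Racah polynomials are the Askey--Wilson polynomials whose parameters $\varepsilon_1,\ldots,\varepsilon_4$ satisfy $\varepsilon_1\varepsilon_4=q^{-N}$. For Askey--Wilson polynomials, $T(l,m,n)$ is $\gamma_1\cdots\gamma_n$ times the coefficient of $p_n$ in $p_lp_m$. It is therefore a polynomial in the recurrence coefficients, and a rational function of $q$ and the $\varepsilon_i$. The specialization makes $\gamma_{N+1}=0$. So it produces the triple products of the finite system, with $T(l,m,N+1)=0$. It is thus enough to prove the identities for Askey--Wilson polynomials with $0<q<1$ and $0<\varepsilon_i<q^{1/2}$.

\paragraph{Standard facts.}
Let $p_n$ be these polynomials, monic in $x=z+z^{-1}$, with probability measure $\mu$. Let $P_n$ and $\mu^-$ belong in the same way to the parameters $\varepsilon_iq^{-1/2}$. Define $s>2$ by $q^s=\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$, and put $t_n=n+s/2-1$. We may take $\lambda_n=[n][n+s-1]$, so that
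\[
\an k=[k+s-1],\qquad\Omega(k)=[k+2s-2],\qquad\Delta=1,\qquad\chi(x)=\kappa^2x .
\]
For a polynomial $g$ in $x$, regarded as a function of $z$, put
\[
Dg=\frac{g(q^{1/2}z)-g(q^{-1/2}z)}{\kappa(z-z^{-1})},\qquad Sg=\frac{g(q^{1/2}z)+g(q^{-1/2}z)}2 .
\]
Then $D(gh)=Dg\,Sh+Sg\,Dh$. Also $Dx^k=[k]x^{k-1}+O(x^{k-3})$ and $Sx^k=\frac12\{k\}x^k+O(x^{k-2})$. The lowering formula, the norms and the recurrence in~\cite{aw} (see also \cite[\S14.1]{kls}) give the following.
\begin{itemize}
\item[(a)] $DP_{n+1}=[n+1]p_n$.
\item[(b)] $\int p_n^2\,d\mu\big/\int P_{n+1}^2\,d\mu^-=C[n+s-2]/[n+1]$, with $C$ independent of $n$. This comes from
\[
\int p_n^2\,d\mu=\frac{(q;q)_n\prod_{i<j}(\varepsilon_i\varepsilon_j;q)_n}{(q^{n+s-1};q)_n\,(q^s;q)_{2n}} .
\]
\item[(c)] $[2t_n][2t_{n+1}]\,b_n$ is an affine function of $\{2n+s-1\}$. Equivalently, there are constants $A,B$ with
\[
b_n=\frac A{[t_n][t_{n+1}]}+\frac B{\{t_n\}\{t_{n+1}\}}.
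\]
\end{itemize}

\paragraph{The functions $F$ and $H$.}
We have the telescoping sums
\begin{equation}\label{eq:tel}
\sum_{k=m}^{n-1}\frac1{[t_k][t_{k+1}]}=\frac{[n-m]}{[t_m][t_n]},\qquad
\sum_{k=m}^{n-1}\frac1{\{t_k\}\{t_{k+1}\}}=\frac{[n-m]}{\{t_m\}\{t_n\}} .
\end{equation}
In particular, for $n\geq1$,
\begin{equation}\label{eq:v}
v_n:=\frac1{[n]}\sum_{k<n}b_k=\frac A{[t_0][t_n]}+\frac B{\{t_0\}\{t_n\}} .
\end{equation}
Put $F=\mathfrak a-\mathfrak b$ and $H=\mathfrak a+\mathfrak b$, where
\[
\mathfrak a(l,m,n)=\frac{-A}{[t_0][t_l][t_m][t_n]},\qquad \mathfrak b(l,m,n)=\frac{\kappa^2B}{\{t_0\}\{t_l\}\{t_m\}\{t_n\}} .
\]
Equations \eqref{eq:S1} and \eqref{eq:S2} follow from
\[
[t_i]\{t_i\}=\an{2i-1},\quad [t_l]\{t_i\}=\an{i+l-1}+[l-i],\quad \{t_l\}[t_i]=\an{i+l-1}-[l-i].
\]
Since $[t_k][t_{k+1}]-[t_0][t_1]=\lambda_k$ and $\{t_k\}\{t_{k+1}\}-\{t_0\}\{t_1\}=\kappa^2\lambda_k$, we have $b_k-b_0=\lambda_kF(1,k,k+1)$. With \eqref{eq:tel} this gives \eqref{eq:E}. So these are the functions defined in the reduction. The left side of \eqref{eq:C} equals $\{t_l\}\{t_m\}\mathfrak b-\kappa^2[t_l][t_m]\mathfrak a=\kappa^2v_n$, which proves \eqref{eq:C}.

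\paragraph{The product rule.}
Put $\Lambda_n=[n+1][n+s-2]$. Expanding a polynomial $g$ in the $P_k$ and using (a) and (b), we get $\int DP_{n+1}\,Dg\,d\mu=C\Lambda_n\int P_{n+1}g\,d\mu^-$.

Take $n_1,n_2,n_3\geq0$ and put $g_i=P_{n_i+1}$. For each permutation $(i,j,k)$ of $(1,2,3)$ let $I_i=\int Sg_i\,Dg_j\,Dg_k\,d\mu$. The product rule for $D(g_jg_k)$ gives
\begin{equation}\label{eq:I}
I_j+I_k=\Lambda_{n_i}W_0,\qquad W_0=C\int g_1g_2g_3\,d\mu^- .
\end{equation}
Hence $2I_i=(\Lambda_{n_j}+\Lambda_{n_k}-\Lambda_{n_i})W_0$.

We claim that, for $n\geq1$,
\begin{equation}\label{eq:str}
SP_{n+1}=\tfrac12\{n+1\}\,xp_n-v_np_n-\frac{[2n+s-1]}{[n+s-2]}\,\gamma_np_{n-1}.
\end{equation}
We have $p_n=x^n-[n]v_nx^{n-1}+\cdots$, and so $P_{n+1}=x^{n+1}-[n+1]v_nx^n+\cdots$ by (a). Hence the coefficients of $x^{n+1}$ and $x^n$ in \eqref{eq:str} agree. It remains to integrate both sides against $p_k$ for $k<n$. We use \eqref{eq:I} with $(n_1,n_2,n_3)=(n,k,0)$, for which $I_1=[k+1]\int p_k\,SP_{n+1}\,d\mu$.

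If $k\leq n-2$, then $W_0=0$, and both integrals vanish. Let $k=n-1$ and $h_n=\int p_n^2\,d\mu$. Then $I_2=\frac12[n+1]\{n\}h_n$ and $I_3=\frac12[n+1][n]\{1\}h_n$. So $\Lambda_nW_0=I_2+I_3=[n+1]^2h_n$, and $I_1=\Lambda_{n-1}W_0-I_3$ gives
\[
\int p_{n-1}\,SP_{n+1}\,d\mu=[n+1]h_n\Bigl(\frac{[n+s-3]}{[n+s-2]}-\frac{\{1\}}2\Bigr)
=h_n\Bigl(\frac{\{n+1\}}2-\frac{[2n+s-1]}{[n+s-2]}\Bigr).
\]
This proves \eqref{eq:str}.

Put $\eta=(s-1)/2$, $\rho=\eta-1$ and
\[
V(y)=\frac{-A}{[t_0][y+\frac12]}+\frac B{\{t_0\}\{y+\frac12\}} .
\]
Attach to $y=n+\eta$ the polynomial $r_y=p_{n+1}$, and to $y=-n-\eta$ the polynomial $r_y=\gamma_np_{n-1}$. In both cases $\Lambda_n=[y+\rho][y-\rho]$, and
\begin{equation}\label{eq:both}
\frac{[2y]}{[y-\rho]}\,r_y+V(y)p_n=\tfrac12\{y+\rho\}\,xp_n+\frac{[y+\rho]}{[n+1]}\,SP_{n+1}.
\end{equation}
For $y=-n-\eta$ this is \eqref{eq:str}. For $y=n+\eta$, eliminate $\gamma_np_{n-1}$ from \eqref{eq:str} by the three-term recurrence and use $[2n+s-1]b_n-[n+s-2]v_n=[n+1]V(n+\eta)$. The last equality follows from (c), \eqref{eq:v} and
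\begin{align*}
[t_n+t_{n+1}][t_0]-[t_n+t_0][t_{n+1}]&=-[t_n][n+1],\\
[t_n+t_{n+1}]\{t_0\}-[t_n+t_0]\{t_{n+1}\}&=\{t_n\}[n+1].
\end{align*}

Now let $n_1,n_2,n_3\geq1$, and choose signs so that the numbers $y_i=\pm(n_i+\eta)$ are distinct. Multiply \eqref{eq:both} for $y_i$ by $p_{n_j}p_{n_k}$ and integrate. By \eqref{eq:I},
\begin{equation}\label{eq:three}
\frac{[2y_i]}{[y_i-\rho]}\,Z_i+V(y_i)\,T(n_1,n_2,n_3)=\{y_i+\rho\}\,X+[y_i+\rho](L-2\Lambda_{n_i})\,W .
\end{equation}
Here $Z_i=\int r_{y_i}p_{n_j}p_{n_k}\,d\mu$, and the numbers
\[
L=\sum_j\Lambda_{n_j},\qquad X=\frac12\int xp_{n_1}p_{n_2}p_{n_3}\,d\mu,\qquad W=\frac{W_0}{2\prod_j[n_j+1]}
\]
do not depend on $i$.

\paragraph{Elimination of $X$ and $W$.}
Put $\sigma=y_1+y_2+y_3$ and $Y=\sigma+\rho$. For a function $g(y)$ let
\[
\mathcal Eg=\sum_{i=1}^3\frac{g(y_i)}{\prod_{j\neq i}[y_i-y_j]} .
\]
This is $\kappa^2q^{\sigma/2}$ times the second divided difference of $q^{y/2}g(y)$ in the variable $q^y$. Therefore
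\begin{gather*}
\mathcal Eq^{\pm y/2}=0,\qquad\mathcal Eq^{\pm3y/2}=\kappa^2q^{\pm\sigma/2},\qquad\mathcal Eq^{\pm5y/2}=\kappa^2q^{\pm\sigma/2}\sum_iq^{\pm y_i},\\
\mathcal E\frac1{[y+\frac12]}=\frac1{\prod_i[y_i+\frac12]},\qquad\mathcal E\frac1{\{y+\frac12\}}=\frac{-\kappa^2}{\prod_i\{y_i+\frac12\}} .
\end{gather*}
Multiply \eqref{eq:three} by $[Y-2y_i]/\prod_{j\neq i}[y_i-y_j]$ and sum over $i$.

The coefficient of $X$ is $\mathcal E\bigl([Y+\rho-y]+[\sigma-3y]\bigr)=0$. The coefficient of $W$, multiplied by $\kappa^4$, is $\mathcal E\bigl(G(y)(e-2\{2y\})\bigr)$, where
\[
G(y)=\{\sigma+2\rho-y\}-\{\sigma-3y\},\qquad e=\sum_i\{2y_i\}-\{2\rho\}.
\]
The values of $\mathcal E$ above give $\mathcal EG=-2\kappa^2$ and $\mathcal E(\{2y\}G)=-\kappa^2e$. So this coefficient vanishes too. For the term with $V$, write $t=y+\frac12$ and use
\[
[Y-2y]=[Y+1]-[t]\{Y+1-t\}=-[Y+1]+\{t\}[Y+1-t].
\]
Since $\mathcal E$ annihilates $\{Y+1-t\}$ and $[Y+1-t]$, we obtain
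\begin{multline}\label{eq:master}
\sum_{i=1}^3\frac{[2y_i]\,[Y-2y_i]}{[y_i-\rho]\prod_{j\neq i}[y_i-y_j]}\,Z_i\\
=[Y+1]\biggl(\frac A{[t_0]\prod_i[y_i+\frac12]}-\frac{\kappa^2B}{\{t_0\}\prod_i\{y_i+\frac12\}}\biggr)T(n_1,n_2,n_3).
\end{multline}

\paragraph{The two choices of signs.}
Take $(y_1,y_2,y_3)=(l-1+\eta,\,-m-\eta,\,n+\eta)$. The numbers $y_i+\frac12$ are $t_l,-t_m,t_{n+1}$, so the large parenthesis in \eqref{eq:master} is $F(l,m,n+1)$. We have $[Y+1]=\an{l+n-m-1}$, and the three values of $[Y-2y_i]$ are
\[
-[l+m-n],\qquad\Omega(l+m+n-2),\qquad-[m+n-l+2].
\]
Multiplication by $[n-l+1]\an{l+m-1}$ gives \eqref{eq:down}.

Take $(y_1,y_2,y_3)=(-l-\eta,\,-m-1-\eta,\,n+\eta)$. The numbers $y_i+\frac12$ are $-t_l,-t_{m+1},t_{n+1}$, so the parenthesis is $-H(l,m+1,n+1)$. We have $[Y+1]=-[l+m-n+1]$, and the three values of $[Y-2y_i]$ are
\[
\an{l+n-m-2},\qquad\an{m+n-l},\qquad-\an{l+m+n+2}.
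\]
Multiplication by $[m-l+1]\an{l+n}$ gives \eqref{eq:up}. This completes the proof of Proposition~\ref{prop:rec}.\qed

\end{document}
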